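\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\coker}{coker}
\newcommand{\RHom}{R\underline{\Hom}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathscr C}
\newcommand{\DDD}{\mathbf D}
\newcommand{\Du}{\mathrm D}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ut}{\widetilde{\mathcal U}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\LCA}{\mathbf{LCA}}
\newcommand{\FLCA}{\mathbf{FLCA}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
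\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cns}[thm]{Construction}
\newtheorem{ex}[thm]{Example}

\title{Duality for the Weil group of a local field\\ with arbitrary locally compact coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Artusa's duality for the condensed cohomology of the Weil group to all locally compact abelian groups, all continuous actions and all non-archimedean local fields. For metrisable coefficients we obtain a Pontryagin duality between the Hausdorff quotients of the cohomology groups; this fails without metrisability. Artusa's dualising complex is sufficient for Galois modules, but for general Weil modules it must be corrected by the universal cover of the group of units. Over a $p$-adic field, the duality is a perfect pairing of complexes of locally compact groups for every Weil module of finite ranks and every Galois module of finite dimension.
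\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field, with residue field $k$ of cardinality $q$ and characteristic $p$. Write $I\subset W\subset G$ for its inertia, Weil and absolute Galois groups, and put $\T=\R/\Z$. When $F$ is $p$-adic, local Tate duality \cite{Tate} pairs the cohomology of a finite $G$-module with that of its Cartier dual. Artusa \cite{Art} extended it to certain topological coefficients. He views $W$ as a pro-group $\hat W$ and defines condensed cohomology groups $\HH^i(\hat W,-)$. His dualising complex is $\T(1)=[\overline L^\times\to\R]$, where $L$ is the completed maximal unramified extension of $F$. His main theorem \cite[Theorem 4.27]{Art} says that
\begin{equation}\label{eq:artusa}
\HH^i(\hat W,M)\otimes\HH^{2-i}(\hat W,\RHom(M,\T(1)))\to\T
\end{equation}
is a perfect pairing of locally compact groups, under three hypotheses:
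\begin{enumerate}[(a)]
\item $F$ has characteristic $0$;
\item $W$ acts on $M$ through a finite quotient;
\item $M$ has finite ranks and $\RHom(\T,M)$ is a perfect complex of abelian groups.
\end{enumerate}
Hypothesis (c) means that $M$ is the product of $\R^a\times\T^b$ and a finitely generated group. It excludes $\Z_p$, $\Q_p$, the ad\`eles and solenoids. Hypothesis (b) excludes all actions with infinite image.

In this paper we remove all three hypotheses. We use the cohomology $R\Gamma(W,M)$ of the condensed group $W$. It is defined for every continuous action, and it agrees with $R\Gamma(\hat W,M)$ when $M$ is a Lie group. Two new ingredients are needed.

The first is a correction of the dualising complex. The pairing \eqref{eq:artusa} is not perfect for the discrete group $\Q$ on which Frobenius acts by $q$ (Example \ref{ex:q}). We replace $\T(1)$ by
\[
\omega=[\,\Ut\to\overline L^\times\to\R\,],
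\]
where $\Ut$ is the universal cover of the units, built from the Lang isogenies. This is the only complex which gives a duality for all discrete $W$-modules (Theorem \ref{thm:complexes}).

The second is the dual of a module $M$ which is not a Lie group. Let $N$ run over the compact $I$-stable subgroups such that $M/N$ is a Lie group. We put
\[
\Du(M,\Omega)=\varinjlim_N\RHom(M/N,\Omega),\qquad M^\dagger=\Du(M,\omega).
\]
For Lie groups, $\Du(M,\T(1))$ is Artusa's dual. For profinite modules and $\ell$-adic representations of the Galois group of a $p$-adic field, it gives the usual Tate dual (Example \ref{ex:tate}). Here is our main result.

\begin{thm*}[Theorem \ref{thm:main}]
Let $F$ be any non-archimedean local field, and let $M$ be any locally compact abelian group with a continuous action of $W$.
\begin{enumerate}[(i)]
\item The cup product induces an equivalence
$R\Gamma(W,M)\simeq\RHom(R\Gamma(\hat W,M^\dagger),\T[-2])$.
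\item If $M$ is metrisable, then for all $i$ the pairing
\[
\HH^i(W,M)\otimes\HH^{2-i}(\hat W,M^\dagger)\to\HH^2(\hat W,\omega)=\T
\]
identifies the Hausdorff quotient of each factor with the Pontryagin dual of the Hausdorff quotient of the other.
\item If the action extends continuously to $G$, both statements hold with $\T(1)$ in place of $\omega$.
\end{enumerate}
\end{thm*}

In (ii), neither metrisability nor the passage to Hausdorff quotients can be omitted (Examples \ref{ex:nonhaus} and \ref{ex:nonmetr}). The groups in (ii) need not be locally compact, and in this generality we claim only one of the two derived adjoint maps to be an equivalence. The next theorem gives local compactness and both equivalences. Let $M_\T$ be the largest compact connected subgroup of $M$, and let $M_\Z$ be its largest discrete torsion-free quotient. Set
\[
V(M)=(M_\Z\otimes\Q)\oplus\Hom(M_\T^\vee,\Q).
\]

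\begin{thm*}[Theorems \ref{thm:ranks} and \ref{thm:dimension}]
Let $F$ be a $p$-adic field.
\begin{enumerate}[(i)]
\item Let $M$ have finite ranks and any continuous action of $W$. Then
\[
R\Gamma(W,M)\otimes^LR\Gamma(\hat W,M^\dagger)\to\T[-2]
\]
is a perfect pairing of bounded complexes of locally compact groups of finite ranks. The pairing formed with $\T(1)$ is perfect if and only if $q$ is not an eigenvalue of the arithmetic Frobenius on $V(M)^I$.
\item Let $M$ be locally compact with a continuous action of $G$. Then $R\Gamma(W,M)$ is represented by a bounded complex of locally compact groups if and only if $M$ has finite dimension. In that case the pairing is perfect.
\end{enumerate}
\end{thm*}

For finite actions we also strengthen Artusa's theorem without changing any of his definitions.

\begin{thm*}[Theorem \ref{thm:finite}]
Let $F$ be any non-archimedean local field. Let $M$ be any locally compact abelian group of finite ranks, with an action of a finite quotient of $G$. Then \eqref{eq:artusa} is a perfect pairing of locally compact abelian groups. They have finite ranks if $F$ is $p$-adic.
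\end{thm*}

\subsection{Outline of this article}

In Section \ref{sec:coeff} we approximate a locally compact module by Lie groups and define its dual. The approximations are equivariant for $I$, but in general not for $W$. For this reason the key step is a duality for the inertia group. We prove it in Section \ref{sec:dualising}, for all complexes of coefficients, starting from local class field theory. In Section \ref{sec:duality} we deduce the three theorems above and give examples showing their limits.

\subsection{Relation to previous work}

Karpuk \cite{Kar} proved a $\Z$-linear duality for finitely generated $W$-modules. The closest work to ours is \cite{Art}, from which we take the topos $B_{\hat W}$, the complex $\T(1)$ and its trace. Besides modules satisfying (a)--(c) and the corresponding complexes, that paper treats finite-dimensional real representations of $W$ \cite[Theorem 4.23]{Art} and countable discrete groups with a finite action \cite[Corollary 4.28]{Art}. All these modules are Lie groups.

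The sequel \cite{Art2} extends the theory in a different direction, to $1$-motives; see its introduction for an earlier derived duality for $1$-motives due to Suzuki. Pairing the Hausdorff quotients of cohomology groups is an idea used in \cite{Art2} for complexes of locally compact groups. To go beyond such complexes we use a theorem of Banaszczyk \cite{Ban1,Ban2}.

Other extensions of Tate duality concern other coefficients. Nekov\'a\v r \cite{Nek} treats Galois representations over complete local rings. The works \cite{ALB,CGMW} study duality for solid modules over profinite groups. Clausen's local duality for Weil--Moore anima \cite[Theorem 8.33]{Cla} is equivalent to Tate's in the non-archimedean case. Lazda \cite{Laz} treats syntomic coefficients in characteristic $p$.

The universal cover of the units comes from Serre's geometric local class field theory \cite{Se61}. For the constant module $\Z$, our duality for the inertia group recovers his description of $I^{ab}$; B\'egueri \cite{Beg} proved a related duality for finite group schemes. Testing a dualising object on permutation modules is the method of Tate and Verdier in the appendices to \cite[Chapter I]{GC}.

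\subsection{Set-theoretical conventions and notation}

Fix an uncountable strong limit cardinal $\kappa$ exceeding the cardinality of the locally compact groups under consideration. Let $\CC$ be the topos of $\kappa$-condensed sets. The letter $S$ denotes an extremally disconnected set. For a topos $\mathcal T$, let $\DDD(\mathcal T)$ be the derived $\infty$-category of $\Ab(\mathcal T)$. We use the same symbol for a Hausdorff group and its condensed group, and we write $X^\vee=\RHom(X,\T)$. A pairing is \emph{perfect} if both adjoint maps are isomorphisms.

For a condensed abelian group $A$, give $A(*)$ the finest topology for which the maps induced by all morphisms $S\to A$ are continuous. When this is a group topology, the \emph{Hausdorff quotient} of $A$ is $A(*)/\overline{\{0\}}$.

An \emph{LCA module} is a locally compact abelian group with a continuous action. It is \emph{Lie} if it has an open subgroup $\R^a\times\T^b$; thus all discrete groups are Lie. It has \emph{finite ranks} if $\Hom(\R,M)$ and $\Hom(M,\R)$ are finite-dimensional and multiplication by each prime is strict with finite kernel and cokernel \cite[Definitions 2.5, 2.6]{HS}. It has \emph{finite dimension} if $M_\T^\vee$ has finite rank. Let $\FLCA\subset\LCA$ be the category of groups of finite ranks. It is stable under closed subgroups, quotients and extensions \cite[Proposition 2.10]{HS}.

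We use the following facts freely.
\begin{enumerate}[(C1)]
\item The categories $\DDD^b(\FLCA)\subset\DDD^b(\LCA)$ are full stable subcategories of $\DDD(\CC)$, on which $(-)^\vee$ is Pontryagin duality. The categories $\FLCA$ and $\LCA$ are stable under extensions in $\Ab(\CC)$. For $A\in\LCA$ and $i>0$ we have $\Ext^i(A,\T)=\Ext^i(A,\R)=0$. For $A$ discrete, $\RHom(\R,A)=0$. For $A$ compact, $\Ext^i(A,-)$ commutes with filtered colimits, by the Breen--Deligne resolution. See \cite[Lecture IV]{LCM} and \cite[\S4.1]{Art}.
\item Discrete groups are stable under subobjects, quotients, extensions and colimits in $\Ab(\CC)$; see \cite[\S2.2.2]{Art}.
\item An algebraically exact sequence of Polish abelian groups and continuous maps is exact in $\Ab(\CC)$. Indeed, a continuous surjective homomorphism of Polish groups is open, compact sets lift along open surjections from complete metric spaces, and $S$ is projective among compact Hausdorff spaces.
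\item Products are exact in $\Ab(\CC)$, and a countable tower of epimorphisms has no higher limits. For a cofiltered system of compact groups, $R\varprojlim A_j=(\varinjlim A_j^\vee)^\vee$ is concentrated in degree $0$.
\end{enumerate}

\section{Locally compact coefficients}\label{sec:coeff}

Fix $\sigma\in W$ lifting the automorphism $x\mapsto x^q$ of $\overline k$. Then $W=I\rtimes\sigma^\Z$, and we put $W_k=W/I$. Let $\mathcal S$ be the set of open subgroups of $I$ which are normal in $W$. It is a basis of neighbourhoods of $1$. For $U\in\mathcal S$, the element $\sigma^m$ is central in $W/U$ when $m$ is sufficiently divisible.

\subsection{Classifying topoi}

For an open subgroup $H\subset W$, let $B_H$ be the topos of condensed sets with an action of the condensed group $H$. Following \cite[\S2.3]{Art}, put $B_{\hat H}=\varprojlim_UB_{H/U}$, where $U\in\mathcal S$ and $U\subset H$. We denote the derived direct images to $\CC$ by $R\Gamma(H,-)$ and $R\Gamma(\hat H,-)$, and their cohomology by $\HH^i$.

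An object of $B_{\hat H}$ is a family $(X_U)$ with $X_U=(X_{U'})^{U/U'}$ for $U'\subset U$. Taking the union identifies $\Ab(B_{\hat H})$ with the category of condensed abelian groups $X$ with an action of the abstract group $H$, such that all elements of all $X(S)$ have open stabiliser. The objects $\Z[H/U]\otimes\Z[S]$ generate this category. Hence they generate $\DDD(B_{\hat H})$ under shifts and colimits.

\begin{lem}\label{lem:colimits}
The functor $R\Gamma(\hat H,-)$ commutes with colimits and with $-\otimes\Z[S]$.
\end{lem}
\begin{proof}
Evaluation at $S$, with values in discrete $H$-modules, is exact and has the exact left adjoint $A\mapsto A\otimes\Z[S]$. So $R\Gamma(\hat H,X)(S)$ is the ordinary cohomology of $H$ with coefficients in the complex of discrete modules $X(S)$. The group $H\cap I$ has cohomological dimension at most $1$ \cite[II, \S3.3]{GC}, and $H/(H\cap I)$ is $0$ or $\Z$. Thus the functors $H^i(H,-)$ on discrete modules vanish for $i>3$ and commute with filtered colimits. This gives the first assertion, also for unbounded complexes.

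For the second we may assume that $X$ is in degree $0$. For a point $s$ of an extremally disconnected set, let $A_s$ be the colimit of the sections of $A$ over the clopen neighbourhoods of $s$. These functors are exact and jointly conservative. They commute with tensor products and with the cohomology of $H$. The claim therefore reduces to
\[
H^i(H,X_s)\otimes\Z[S]_s\cong H^i(H,X_s\otimes\Z[S]_s).
\]
This holds because $\Z[S]_s$ is torsion-free, hence a filtered colimit of free groups of finite rank.
\end{proof}

For $X\in\DDD(B_{\hat W})$, the complex $R\Gamma(\hat I,X)$ underlies the direct image of $X$ in $\DDD(B_{W_k})$, and $R\Gamma(\hat W,X)=R\Gamma(W_k,R\Gamma(\hat I,X))$; see \cite[\S2.3]{Art}. The resolution $\sigma-1:\Z[W_k]\to\Z[W_k]$ of $\Z$ is self-dual. Hence for every $Y\in\DDD(B_{W_k})$ we have $R\Gamma(W_k,Y)=\fib(\sigma-1:Y\to Y)$, and the trace $R\Gamma(W_k,\T)\to\T[-1]$ induces an equivalence
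\begin{equation}\label{eq:circle}
R\Gamma(W_k,Y^\vee)\simeq R\Gamma(W_k,Y)^\vee[-1].
\end{equation}

Let $\varepsilon:B_H\to B_{\hat H}$ be the natural morphism. We have $\varepsilon_*X=\varinjlim_UX^U$, and so $R^i\varepsilon_*X=\varinjlim_U\HH^i(U,X)$. For an LCA $H$-module $M$ we put
\[
\hat M=R\varepsilon_*M,\qquad\text{so that}\qquad R\Gamma(\hat H,\hat M)=R\Gamma(H,M).
\]
The formation of $\hat M$ commutes with restriction to open subgroups.

\subsection{Lie quotients}

\begin{lem}\label{lem:lie}
Let $\Gamma$ be a profinite group and $M$ an LCA $\Gamma$-module. Let $\NN_\Gamma(M)$ be the set of compact $\Gamma$-stable subgroups $N$ such that $M/N$ is Lie.
\begin{enumerate}[(i)]
\item The set $\NN_\Gamma(M)$ is stable under finite intersections, and every neighbourhood of $0$ contains one of its members. Any subset with the latter property is cofinal for reverse inclusion.
\item If $M$ is Lie, every compact subset of $M$ is fixed pointwise by an open subgroup of $\Gamma$.
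\end{enumerate}
\end{lem}
\begin{proof}
(i) Ignore the action first. If $N_1,N_2$ are compact with Lie quotients, then $M/(N_1\cap N_2)$ is a closed subgroup of $M/N_1\times M/N_2$, so it is Lie. The annihilators of the open compactly generated subgroups of $M^\vee$ are compact, have Lie quotients, and form a filtered family with intersection $0$. So every neighbourhood of $0$ contains one of them.

Let $N_0$ be compact with $M/N_0$ Lie. A Lie group has no small subgroups. Hence there is an open set $O\supset N_0$ such that every subgroup contained in $O$ lies in $N_0$. This proves the cofinality statement. By compactness, an open subgroup of $\Gamma$ maps $N_0$ into $O$, and so stabilises $N_0$. Therefore $\bigcap_\gamma\gamma N_0$ is a finite intersection, and it belongs to $\NN_\Gamma(M)$.

(ii) A continuous homomorphism from a profinite group to a Lie group has open kernel. So an open subgroup $\Gamma_1$ acts trivially on $\Lie M$, hence on the identity component $M^0$. Let $x\in M$, and let $\Gamma_2\subset\Gamma_1$ be the open stabiliser of $x+M^0$. Then $\gamma\mapsto\gamma x-x$ is a continuous homomorphism $\Gamma_2\to M^0$. Its kernel is open and fixes $x+M^0$ pointwise. A compact set meets only finitely many components.
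\end{proof}

Write $\NN(M)=\NN_I(M)$. By (ii), a Lie $I$-module or $W$-module is an object of $\Ab(B_{\hat I})$ or $\Ab(B_{\hat W})$ respectively.

\begin{lem}\label{lem:limit}
\begin{enumerate}[(i)]
\item If $A$ is a Lie $I$-module, then $\hat A=A$. The complex $R\Gamma(I,A)$ is an iterated extension of $(\Lie A)^I$, $R\Gamma(I,\pi_1A)[1]$ and $R\Gamma(I,\pi_0A)$. The complexes $R\Gamma(I,\pi_jA)$ have discrete cohomology in degrees $0,1,2$. In particular, $R\Gamma(I,A)\in\DDD^b(\LCA)$.
\item If $M$ is any LCA $I$-module, then $\hat M=R\varprojlim_{N\in\NN(M)}M/N$ in $\DDD(B_{\hat I})$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $U\subset I$ be open. For a discrete module, $\HH^i(U,-)$ is the usual profinite cohomology with the discrete topology. Its colimit over $U$ vanishes for $i>0$. For a finite-dimensional real representation, $\HH^i(U,-)=0$ for $i>0$. For these facts see \cite[Corollary 2.26, Propositions 2.30, 2.39]{Art}. Now (i) follows from the exact sequence $0\to\pi_1A\to\Lie A\to A\to\pi_0A\to0$.

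Every character of a member of $\NN(M)$ vanishes on a smaller member. By (C4), $R\varprojlim N=0$. Hence $M=R\varprojlim M/N$ in $\DDD(B_I)$, since this can be checked after the localisation $\CC\to B_I$. Apply $R\varepsilon_*$ and (i) to obtain (ii).
\end{proof}

\subsection{The dual of a locally compact module}

\begin{cns}\label{cns:dual}
Let $\Omega\in\DDD(B_{\hat W})$. For an LCA $I$-module $M$, set
\[
\Du(M,\Omega)=\varinjlim_{N\in\NN(M)}\RHom(M/N,\Omega)\in\DDD(B_{\hat I}).
\]
The maps $\hat M\to M/N$ give a morphism $\Du(M,\Omega)\to\RHom(\hat M,\Omega)$, that is, a pairing
\begin{equation}\label{eq:evaluation}
\hat M\otimes^L\Du(M,\Omega)\to\Omega.
\end{equation}
Suppose that $M$ is a $W$-module. The topos $B_{\hat I}$ is the localisation of $B_{\hat W}$ at the $W_k$-torsor $W/I$. By descent, $\DDD(B_{\hat W})$ is the category of objects of $\DDD(B_{\hat I})$ which are equivariant for conjugation by $\sigma$. The diagram $(\hat M\to M/N)_N$ is equivariant, through the automorphism $N\mapsto\sigma N$ of $\NN(M)$ and the isomorphisms $\sigma:M/N\to M/\sigma N$. Hence $\Du(M,\Omega)$ and \eqref{eq:evaluation} descend to $\DDD(B_{\hat W})$.
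\end{cns}

If the $W$-stable members of $\NN(M)$ are cofinal, the colimit can be taken over them, directly in $\DDD(B_{\hat W})$. By Lemma \ref{lem:lie} this applies to $G$-modules. If $M$ is Lie, then $\Du(M,\Omega)=\RHom(M,\Omega)$.

\begin{lem}\label{lem:exact}
A strictly exact sequence $0\to M'\to M\to M''\to0$ of LCA modules over $I$ or $W$ induces a fibre sequence $\Du(M'',\Omega)\to\Du(M,\Omega)\to\Du(M',\Omega)$.
\end{lem}
\begin{proof}
For $N\in\NN(M)$, let $N'=N\cap M'$ and let $N''$ be the image of $N$ in $M''$. Since $M\to M/N$ is proper, $0\to M'/N'\to M/N\to M''/N''\to0$ is a strictly exact sequence of Lie groups. The subgroups $N'$ and $N''$ are cofinal in $\NN(M')$ and $\NN(M'')$ by Lemma \ref{lem:lie}(i). For $W$-modules, their formation commutes with $\sigma$. Apply $\RHom(-,\Omega)$ and pass to the colimit.
\end{proof}

\section{The dualising complex}\label{sec:dualising}

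Let $\overline L$ be a separable closure of $L$ containing the separable closure $\overline F$ of $F$. The group $W$ acts on $\overline L$, and $I=\mathrm{Gal}(\overline L/L)$. Let $v$ be the valuation with $v(F^\times)=\Z$.

For $U\in\mathcal S$ we write $K=\overline L^U$. For $m\ge1$, let $E_m$ be the finite extension of $F$ with Weil group $U\sigma^{m\Z}$. Then $K$ is the completed maximal unramified extension of $E_m$, with Frobenius $\sigma^m$. The group $K^\times$ is Polish.

\subsection{The complex \texorpdfstring{$\T(1)$}{T(1)}}

As in \cite{Art}, put $\overline L^\times=\varinjlim_KK^\times\in\Ab(B_{\hat W})$, and let $\T(1)=[\overline L^\times\xrightarrow{v}\R]$ in degrees $0,1$. For $p$-adic fields, the two results of this subsection are contained in \cite{Art}. We give proofs valid in every characteristic.

\begin{lem}\label{lem:units}
Let $U'\subset U$ be in $\mathcal S$, with fixed fields $K'\supset K$.
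\begin{enumerate}[(i)]
\item We have $R\Gamma(U/U',K'^\times)=K^\times$. Hence $R\Gamma(\hat U,\T(1))=[K^\times\to\R]$.
\item The sequence $0\to\OO_{E_m}^\times\to\OO_K^\times\xrightarrow{\sigma^m-1}\OO_K^\times\to0$ is exact in $\Ab(\CC)$.
\end{enumerate}
\end{lem}
\begin{proof}
The augmented cochain complex $K^\times\to C^\bullet(U/U',K'^\times)$ and the sequence in (ii) are complexes of Polish groups. They are algebraically exact by \cite[X, \S7 and XIII, \S5]{LF}. Apply (C3), and pass to the colimit over $U'$ for the last assertion of (i).
\end{proof}

Thus $R\Gamma(\hat I,\T(1))$ has cohomology $\OO_L^\times$ in degree $0$ and $\T$ in degree $1$. It follows that
\[
\HH^0(\hat W,\T(1))=\OO_F^\times,\qquad \HH^{j+1}(\hat W,\T(1))=\HH^j(W_k,\T)=\T\quad(j=0,1),
\]
and that the other groups vanish. We obtain traces
\begin{equation}\label{eq:traces}
R\Gamma(\hat I,\T(1))\to\T[-1]\ \text{ in }\DDD(B_{W_k}),\qquad R\Gamma(\hat W,\T(1))\to\T[-2].
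\end{equation}
The second is obtained from the first and the trace of $W_k$.

\begin{prop}\label{prop:base}
Let $H\subset W$ be open of finite index and let $X=\Z[W/H]$. The cup product induces an equivalence
$R\Gamma(\hat W,\RHom(X,\T(1)))\simeq R\Gamma(\hat W,X)^\vee[-2]$.
\end{prop}
\begin{proof}
The group $H$ is the Weil group of an extension $E/F$, with ramification index $e$ and residue degree $f$. Up to rescaling $\R$, the complex $\T(1)$ for $E$ is the restriction of the one for $F$. On $\HH^2(-,\T(1))$, restriction is the natural map
\[
\Hom(\Z,\R/\Z)\to\Hom(f\Z,\R/e^{-1}\Z).
\]
This is an isogeny of circles of degree $ef$. Its composite with corestriction is multiplication by $ef$, so corestriction is an isomorphism. By Shapiro's lemma we may therefore assume $E=F$ and $X=\Z$.

Since $H^1(I,\Z)=0$, we have $H^j(W,\Z)=H^j(W_k,\Z)$ for $j=0,1$. The pairing of this group with $\HH^{2-j}(\hat W,\T(1))=\HH^{1-j}(W_k,\T)$ is perfect by \eqref{eq:circle}.

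The groups $\Z$ and $\hat\Z$ have the same cohomology on discrete torsion $\hat\Z$-modules. Hence $H^j(W,\Q/\Z)=H^j(G,\Q/\Z)$. This vanishes for $j\ge2$. Indeed, $G$ has cohomological dimension $2$; for $\ell\ne\operatorname{char}F$ the group $H^2(G,\Q_\ell/\Z_\ell)$ is dual to $\Z_\ell(1)^G=0$; and $\mathrm{cd}_pG\le1$ in characteristic $p$. Also $H^j(W,\Q)=H^j(W_k,\Q)$. It follows that $H^j(W,\Z)=0$ for $j\ge3$. Moreover, the connecting map $\delta$ identifies $H^2(W,\Z)$ with the quotient of $\Hom(G,\Q/\Z)$ by the unramified characters. By local class field theory, the reciprocity map $\mathrm{rec}$ identifies this quotient with $(\OO_F^\times)^\vee$.

It remains to compute the pairing of $u\in\OO_F^\times$ with $\delta\chi$. There is a natural map from the discrete complex $\OO_{\overline F}^\times\simeq[\overline F^\times\to\Q]$ to $\T(1)$. The units of $F^{ur}$ have no higher $G/I$-cohomology, so in degree $2$ this map induces
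\[
\mathrm{Br}(F)=H^2(G,\OO_{\overline F}^\times)=H^1(\hat\Z,\Q/\Z)\hookrightarrow H^1(W_k,\T)=\T.
\]
The pairing of $u$ with $\delta\chi$ is the image of $u\cup\delta\chi\in\mathrm{Br}(F)$ under this injection. The invariant of $u\cup\delta\chi$ is $\chi(\mathrm{rec}\,u)$ \cite[XIV, \S1]{LF}. So, up to an automorphism of $\Q/\Z$, the pairing is the evaluation pairing between $\OO_F^\times$ and its dual.
\end{proof}

\subsection{The universal cover of the units}

\begin{cns}
Order the positive integers by divisibility. For $m\mid n$ put $\nu_{m,n}=(\sigma^n-1)/(\sigma^m-1)\in\Z[\sigma]$. Define
\[
\Ut_K=\varprojlim_m\,(\OO_K^\times,\nu_{m,n}).
\]
For $(x_m)\in\Ut_K$, the element $(\sigma^m-1)x_m$ is independent of $m$. This gives a map $\Ut_K\to\OO_K^\times$. The $m$ for which $\sigma^m$ is central in $W/U$ are cofinal, and for these all the maps are $W/U$-equivariant. Thus $W/U$ acts on $\Ut_K$, compatibly with the inclusions $K\subset K'$. We set $\Ut=\varinjlim_K\Ut_K\in\Ab(B_{\hat W})$.
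\end{cns}

Say that $X\in\Ab(B_{\hat W})$ is of \emph{Galois type} if the stabiliser of every element of every $X(S)$ has finite index in $W$. Lie $G$-modules are of Galois type by Lemma \ref{lem:lie}(ii). So are all LCA modules with an action of a finite quotient of $G$.

Let $\Lambda=\underline{\Hom}(\Q,\overline k^\times)$. It is a non-zero condensed $\Q$-vector space. The group $I$ acts trivially on it, and $\sigma$ acts by $q$.

\begin{lem}\label{lem:cover}
\begin{enumerate}[(i)]
\item The limit defining $\Ut_K$ is a derived limit, and there is an exact sequence
\[
0\to\varprojlim_m\OO_{E_m}^\times\to\Ut_K\to\OO_K^\times\to0,
\]
where the limit on the left is taken along the norms.
\item We have $R\Gamma(\hat U,\Ut)=\Ut_K$.
\item If $X$ is of Galois type, then $R\Gamma(\hat W,\RHom(X,\Ut))=0$. In particular, $R\Gamma(\hat H,\Ut)=0$ for every open subgroup $H\subset W$ of finite index.
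\item Every prime $\ell\ne p$ is invertible on $\Ut$. Moreover, $\RHom(\R,\Ut_K)=0$ and $\RHom(\Q,\Ut_K)=\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Take the derived limit of the sequences in Lemma \ref{lem:units}(ii), with the identity as transition map on the right, and use (C4).

We will use twice the following remark. If $A$ is a finite group with an automorphism $\sigma$, then the system $(A,\nu_{m,n})$ is pro-zero. Indeed, $\nu_{m,n}=0$ as soon as $n/m$ is divisible by the product of $|A|$ and the order of $\sigma$.

(ii) By Lemma \ref{lem:units}(i) and the valuation sequence, $\HH^i(U/U',\OO_{K'}^\times)$ is finite for $i>0$. It is $\OO_K^\times$ for $i=0$. By (i) and the remark,
\[
R\Gamma(U/U',\Ut_{K'})=R\varprojlim_mR\Gamma(U/U',\OO_{K'}^\times)=\Ut_K.
\]
Pass to the colimit over $U'$.

(iii) First let $H=U\sigma^{m\Z}$. By (i), (ii) and Lemma \ref{lem:units}(ii),
\[
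R\Gamma(\hat H,\Ut)=\fib(\sigma^m-1:\Ut_K\to\Ut_K)=R\varprojlim_{n}\OO_{E_m}^\times.
\]
Here $n$ runs over the multiples of $m$, and $\nu_{n,n'}$ acts as multiplication by $n'/n$. By (C4) this limit is dual to $(\OO_{E_m}^\times)^\vee\otimes\Q=0$. Every open subgroup $H$ of finite index contains a normal subgroup of the above form. So $R\Gamma(\hat H,\Ut)=0$ for all such $H$, by Hochschild--Serre.

This proves the assertion for $X=\Z[W/H]\otimes\Z[S]$. Direct sums of these objects, and their subobjects, are of Galois type. Every object of Galois type is a quotient of such a sum, and so has a left resolution by such sums. The functor in question sends colimits to limits, which gives the general case.

(iv) Write $\OO_K^\times=\overline k^\times\times(1+\mathfrak m_K)$. The second factor is the derived limit of the discrete groups $(1+\mathfrak m_K)/(1+\mathfrak m_K^r)$, each killed by a power of $p$. Hence
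\[
\OO_K^\times\otimes^L\Z/\ell=\mu_\ell[1],\qquad\RHom(\R,\OO_K^\times)=0,\qquad\RHom(\Q,\OO_K^\times)=\Lambda.
\]
Now take the derived limit along the $\nu_{m,n}$. The first system is pro-zero by the remark. In the third, the transition maps are non-zero integers, so they are isomorphisms.
\end{proof}

\subsection{The complex \texorpdfstring{$\omega$}{omega}}

\begin{defn}
Let $\omega=[\Ut\to\overline L^\times\to\R]$ in degrees $-1,0,1$. Thus there is a fibre sequence $\Ut\to\T(1)\to\omega$.
\end{defn}

By Lemmas \ref{lem:units} and \ref{lem:cover}, the only non-zero cohomology groups of $R\Gamma(\hat U,\omega)$ are
\begin{equation}\label{eq:omega}
\HH^{-1}(\hat U,\omega)=\varprojlim_m\OO_{E_m}^\times,\qquad\HH^1(\hat U,\omega)=\R/v(K^\times).
\end{equation}
Also $R\Gamma(\hat W,\omega)=R\Gamma(\hat W,\T(1))$. In particular, both traces \eqref{eq:traces} extend to $\omega$.

\begin{thm}\label{thm:complexes}
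\begin{enumerate}[(i)]
\item For every $X\in\DDD(B_{\hat I})$, the cup product gives an equivalence
\[
\theta(X):R\Gamma(\hat I,\RHom(X,\omega))\to R\Gamma(\hat I,X)^\vee[-1].
\]
\item For every $X\in\DDD(B_{\hat W})$, the cup product gives an equivalence
\[
R\Gamma(\hat W,\RHom(X,\omega))\to R\Gamma(\hat W,X)^\vee[-2].
\]
If $X$ is an object of Galois type, the same holds with $\T(1)$ in place of $\omega$.
\item Let $\Omega\in\DDD(B_{\hat W})$ be equipped with a trace $R\Gamma(\hat W,\Omega)\to\T[-2]$ for which the analogue of (ii) holds for all discrete $W$-modules. Then $\Omega\simeq\omega$, compatibly with the traces.
\end{enumerate}
\end{thm}
\begin{proof}
(i) By Lemma \ref{lem:colimits}, both sides send colimits to limits, and $\theta(X\otimes\Z[S])=\RHom(\Z[S],\theta(X))$. So it suffices to treat $\Z[I/U]$ for $U\in\mathcal S$. This is the restriction of the $W$-module $X=\Z[W/U\sigma^\Z]$. By Shapiro's lemma, $\theta=\theta(X)$ is a morphism
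\[
\theta:R\Gamma(\hat U,\omega)\to R\Gamma(U,\Z)^\vee[-1]\quad\text{in }\DDD(B_{W_k}).
\]
Let $Z$ be its cofibre. Apply $R\Gamma(\sigma^{m\Z},-)$ to $\theta$. By Lemma \ref{lem:cover}(iii) and \eqref{eq:circle}, the result is the map of Proposition \ref{prop:base} for the unramified extension of $F$ of degree $m$ and the subgroup $U\sigma^{m\Z}\subset I\sigma^{m\Z}$. It is therefore an equivalence. Hence
\begin{equation}\label{eq:invertible}
\sigma^m-1\text{ is invertible on }H^i(Z)\text{ for all }m\ge1\text{ and all }i.
\end{equation}

Call a compact abelian group with an action of $\sigma$ \emph{periodic} if each of its characters is fixed by a positive power of $\sigma$. This property passes to stable closed subgroups and to quotients. If every $\sigma^m-1$ is surjective on a periodic group, then every $\sigma^m-1$ is injective on its dual, and so the group is $0$.

The groups \eqref{eq:omega} are periodic, since every character of the first factors through some $\OO_{E_m}^\times$. The cohomology groups of the target of $\theta$ are also periodic. Indeed, $H^j(U,\Z)=\varinjlim_{U'}H^j(U/U',\Z)$, and conjugation by $\sigma$ has finite order on $U/U'$. So both outer terms of
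\[
0\to\coker H^i(\theta)\to H^i(Z)\to\ker H^{i+1}(\theta)\to0
\]
are periodic compact groups. By \eqref{eq:invertible}, the right term vanishes. Then \eqref{eq:invertible} applies to the left term, which vanishes too. Thus $Z=0$.

(ii) Apply $R\Gamma(W_k,-)$ to $\theta(X)$ and use \eqref{eq:circle}. The last assertion follows from Lemma \ref{lem:cover}(iii).

(iii) By (ii) for $X=\Omega$, the trace of $\Omega$ is induced by a morphism $\alpha:\Omega\to\omega$. By the hypothesis and (ii), $\alpha$ becomes an equivalence after applying
$R\Gamma(\hat W,\RHom(\Z[W/U],-))=R\Gamma(\hat U,-)$.
The colimit of these functors over $U$ is the forgetful functor to $\DDD(\CC)$. So $\alpha$ is an equivalence.
\end{proof}

\section{Duality}\label{sec:duality}

\subsection{Finite actions}

An LCA module with a finite action is itself an object of $\Ab(B_{\hat W})$. This is how it is viewed in \cite{Art} and in this subsection. If it is not Lie, it can differ from $\hat M$. For instance, over a $p$-adic field $\HH^1(\hat W,\Q_p)$ has dimension $1$, whereas $\HH^1(W,\Q_p)=\Hom(F^\times,\Q_p)$ has dimension $1+[F:\Q_p]$.

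\begin{thm}\label{thm:finite}
Let $M\in\FLCA$ have an action of a finite quotient of $G$. Then \eqref{eq:artusa} is a perfect pairing of locally compact abelian groups for every $i$. They have finite ranks if $F$ is $p$-adic.
\end{thm}
\begin{proof}
Let $\Gamma$ be a finite group of order $n$ acting on $A\in\FLCA$, and let $i>0$. We claim that $\HH^i(\Gamma,A)$ is finite. It is killed by $n$, so it embeds in $\HH^i(\Gamma,A\otimes^L\Z/n)$. The latter is finite because $A\otimes^L\Z/n$ has finite cohomology groups. The claim follows from (C2).

Consequently $\HH^i(\hat I,M)=\varinjlim_U\HH^i(I/U,M)$ is discrete and torsion for $i>0$. On $A=M^I\in\FLCA$, the element $\sigma$ generates a finite cyclic group $C$. Let $A_1\subset A$ be the kernel of the norm of $C$. The condensed image of $\sigma-1$ is the kernel of $A_1\to\HH^1(C,A)$. By the claim it is an open subgroup of $A_1$, hence a closed subgroup of $A$. So the kernel and cokernel of $\sigma-1$ on $A$ belong to $\FLCA$.

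By Hochschild--Serre, $\HH^i(\hat W,M)$ has a subgroup in $\FLCA$ with discrete torsion quotient. So it is locally compact. Suppose that $F$ is $p$-adic. Then $R\Gamma(\hat W,M\otimes^L\Z/\ell)$ has finite cohomology for every prime $\ell$ \cite[Proposition 3.26]{Art}. Hence $\ell$ has finite kernel and cokernel on $\HH^i(\hat W,M)$, and therefore on its discrete torsion quotient. This quotient thus has finite ranks, and so does $\HH^i(\hat W,M)$.

Finally, $M$ is of Galois type. Theorem \ref{thm:complexes}(ii) and (C1) give $\HH^{2-i}(\hat W,\RHom(M,\T(1)))=\HH^i(\hat W,M)^\vee$. We conclude by Pontryagin duality.
\end{proof}

\subsection{Duality of Hausdorff quotients}

Let $\mathcal Q$ be the class of countable direct sums $Q=\bigoplus_nA_n$, where each $A_n$ is $\R$ or an arbitrary power of $\T$. We give $Q$ the colimit topology of the finite sums. It is a $k_\omega$-group, that is, its topology is determined by an increasing sequence of compact subsets. Each compact subset lies in a finite sum, so $Q$ is also the direct sum in $\Ab(\CC)$. Hence $Q^\vee$ is concentrated in degree $0$, where it is the completely metrisable group $P=\prod_nA_n^\vee$.

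The topological groups $P$ and $Q$ are Pontryagin duals of each other \cite{Kap}. Banaszczyk's theorem on countable products of locally compact groups (\cite{Ban1}, \cite[(17.1), (17.3)]{Ban2}) gives more:
\begin{quote}
(B) If $Z$ is a closed subgroup of $P$, then $Z^{\perp\perp}=Z$, and restriction of characters identifies $Q/Z^\perp$ topologically with the Pontryagin dual of $Z$. The same holds with $P$ and $Q$ exchanged.
\end{quote}

Let $\mathcal K\subset\DDD(\CC)$ be the full subcategory of objects represented by bounded complexes with terms in $\mathcal Q$.

\begin{lem}\label{lem:topological}
\begin{enumerate}[(i)]
\item The subcategory $\mathcal K$ is stable. It contains all countable direct sums of compact abelian groups.
\item For $Y\in\mathcal K$, the evaluation pairing makes the Hausdorff quotients of $H^i(Y^\vee)$ and $H^{-i}(Y)$ Pontryagin duals of each other.
\end{enumerate}
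\end{lem}
\begin{proof}
(i) The functors $\Ext^j(A,-)$ commute with direct sums for $A$ compact and for $A=\Z$, hence also for $A=\R$. So for $Q,Q'\in\mathcal Q$ and $j>0$, (C1) gives
\[
\Ext^j(Q,Q')=\prod_n\bigoplus_m\Ext^j(A_n,A'_m)=0.
\]
Every morphism in $\DDD(\CC)$ between bounded complexes with terms in $\mathcal Q$ is therefore represented by a chain map. Its cone lies in $\mathcal K$. A compact abelian group $C$ has a resolution $0\to C\to\T^J\to\T^{J'}\to0$, dual to a free resolution of $C^\vee$. Taking countable sums of such resolutions gives the second assertion.

(ii) Represent $Y$ by $Q^\bullet$, and $Y^\vee$ by the dual complex $P^\bullet$. Let $B\subset Z\subset P^i$ be the closure of the coboundaries and the group of cocycles. Define $B'\subset Z'\subset Q^{-i}$ in the same way. The spaces $Z$ and $Z'$ are compactly generated, and every $S$-point of a cohomology group lifts to the cocycles. So the Hausdorff quotients in the statement are $Z/B$ and $Z'/B'$, with the quotient topologies.

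Characters separate points, so $B^\perp=Z'$ and $B'^\perp=Z$. By (B), $Z^\perp=B'$ and $Z'^\perp=B$. Again by (B), the Pontryagin duals of $Z$ and $Z'$ are $Q^{-i}/B'$ and $P^i/B$.

Compact sets lift along $Z\to Z/B$, because $Z$ is completely metrisable. They lift along $Z'\to Z'/B'$, because $Z'$ is a $k_\omega$-group. Hence the dual of $Z/B$ is the annihilator of $B$ in $Q^{-i}/B'$, with the subspace topology. This annihilator is $Z'/B'$. In the same way, the dual of $Z'/B'$ is $Z/B$.
\end{proof}

\subsection{The main result}

Let $M$ be an LCA $W$-module, and recall that $M^\dagger=\Du(M,\omega)$. We write
\[
Y(M)=R\Gamma(\hat W,M^\dagger),\qquad\Delta(M)=R\Gamma(\hat W,\Du(M,\Ut)).
\]
By Lemma \ref{lem:exact}, both functors send strictly exact sequences to fibre sequences. There is also a fibre sequence
\begin{equation}\label{eq:defect}
\Delta(M)\to R\Gamma(\hat W,\Du(M,\T(1)))\to Y(M).
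\end{equation}
The pairing \eqref{eq:evaluation} and the trace give the cup-product pairing
\begin{equation}\label{eq:cup}
R\Gamma(W,M)\otimes^LY(M)\to\T[-2].
\end{equation}

\begin{thm}\label{thm:main}
Let $F$ be any non-archimedean local field and $M$ any LCA $W$-module.
\begin{enumerate}[(i)]
\item The pairing \eqref{eq:cup} induces an equivalence $R\Gamma(W,M)\simeq Y(M)^\vee[-2]$.
\item If $M$ is metrisable, it makes the Hausdorff quotients of $\HH^i(W,M)$ and $\HH^{2-i}(\hat W,M^\dagger)$ Pontryagin duals of each other, for every $i$.
\item If $M$ is an LCA $G$-module, then $\Delta(M)=0$. Hence (i) and (ii) hold with $\Du(M,\T(1))$ in place of $M^\dagger$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) The cup product for $I$ gives a morphism in $\DDD(B_{W_k})$
\begin{equation}\label{eq:inertia}
R\Gamma(\hat I,\hat M)\to R\Gamma(\hat I,M^\dagger)^\vee[-1].
\end{equation}
By \eqref{eq:circle} it is enough to show that this is an equivalence. For this we may forget the action of $W_k$. Lemma \ref{lem:colimits}, Lemma \ref{lem:limit}(i) and Theorem \ref{thm:complexes}(i) give
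\begin{equation}\label{eq:predual}
R\Gamma(\hat I,M^\dagger)\simeq\varinjlim_{N\in\NN(M)}R\Gamma(I,M/N)^\vee[-1].
\end{equation}
By Lemma \ref{lem:limit}(ii), the map \eqref{eq:inertia} is then the derived limit of the biduality maps
\[
R\Gamma(I,M/N)\to R\Gamma(I,M/N)^{\vee\vee}.
\]
These are equivalences, because $R\Gamma(I,M/N)\in\DDD^b(\LCA)$.

(ii) By Lemma \ref{lem:lie}(i), there is a decreasing cofinal sequence $(N_n)$ in $\NN(M)$. Put $Y_n=R\Gamma(I,M/N_n)^\vee[-1]$. By Lemma \ref{lem:limit}(i), $\bigoplus_nY_n$ is an iterated extension of three complexes. One is a shift of a countable sum of copies of $\R$. The other two are bounded, and their cohomology groups are countable sums of compact groups. So $\bigoplus_nY_n\in\mathcal K$ by Lemma \ref{lem:topological}(i).

By \eqref{eq:predual}, $R\Gamma(\hat I,M^\dagger)$ is the cofibre of an endomorphism of $\bigoplus_nY_n$. In turn, $Y(M)$ is the fibre of $\sigma-1$ on $R\Gamma(\hat I,M^\dagger)$. Hence $Y(M)\in\mathcal K$. Now apply (i) and Lemma \ref{lem:topological}(ii).

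(iii) The subset $\NN_G(M)$ is cofinal in $\NN(M)$. For $N\in\NN_G(M)$, the quotient $M/N$ is of Galois type. By Lemmas \ref{lem:colimits} and \ref{lem:cover}(iii),
\[
\Delta(M)=\varinjlim_{N\in\NN_G(M)}R\Gamma(\hat W,\RHom(M/N,\Ut))=0.
\]
We conclude by \eqref{eq:defect}.
\end{proof}

\subsection{Local compactness}

In this subsection $F$ is $p$-adic. Suppose that $Y(M)$ lies in $\DDD^b(\LCA)$ or in $\DDD^b(\FLCA)$. Then by Theorem \ref{thm:main}(i) and (C1), so does $R\Gamma(W,M)$, and \eqref{eq:cup} is perfect. It therefore suffices to study $Y(M)$.

We use two structure theorems \cite[Proposition 2.2, Lemma 2.8]{HS}. First, every LCA group $M$ has a functorial filtration with graded pieces
\begin{equation}\label{eq:filtration}
M_\T,\qquad M_\R\times M_{\mathrm{tt}},\qquad M_\Z.
\end{equation}
Here $M_\R$ is a finite-dimensional real vector space. The group $M_{\mathrm{tt}}$ is topological torsion: it has a profinite open subgroup with torsion quotient. Second, the $p$-component of a topological torsion group of finite ranks is a finite product of groups $\Z/p^n$, $\Q_p/\Z_p$, $\Z_p$ and $\Q_p$.

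\begin{lem}\label{lem:slope}
Let $V$ be a finite-dimensional continuous $\Q_p$-representation of $W$. Suppose that $\sigma^mT\subset pT$ for some $I$-stable lattice $T$ and some integer $m\ne0$. Then $R\Gamma(\hat W,\Du(V,\Omega))=0$ for every $\Omega$.
\end{lem}
\begin{proof}
We have $R\Gamma(\hat I,\Du(V,\Omega))=\varinjlim_nZ_n$, where $Z_n=R\Gamma(\hat I,\RHom(V/p^nT,\Omega))$. Each $Z_n$ is derived $p$-complete, because $V/p^nT$ is a union of $I$-modules killed by powers of $p$.

The element $\sigma^{-m}$ acts on the colimit through the endomorphisms $f\mapsto\sigma^{-m}\circ f\circ\sigma^m$ of the $Z_n$. The map $p^{-1}\sigma^m$ also induces an endomorphism of $V/p^nT$, semilinear for conjugation by $\sigma^m$ on $I$. So $\sigma^{-m}=pu$ for an endomorphism $u$ of $Z_n$. Hence $1-\sigma^{-m}$ is invertible on each $Z_n$, and so on the colimit. It follows that $\sigma-1$ is invertible on $R\Gamma(\hat I,\Du(V,\Omega))$.
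\end{proof}

\begin{lem}\label{lem:toptors}
If $M$ is a topological torsion $W$-module of finite ranks, then $Y(M)\in\DDD^b(\FLCA)$ and $\Delta(M)=0$.
\end{lem}
\begin{proof}
\emph{Step 1: discrete and profinite modules.} Let $H$ be $W$ or $I$. Let $A$ be an $H$-module of finite ranks which is discrete torsion or profinite. If $H=I$, assume that its $p$-component is $0$. We claim that $R\Gamma(\hat H,A^\dagger)\in\DDD^b(\FLCA)$.

Suppose that $A$ is finite. Then the groups $H^j(H,A)$ are finite. For $W$ this is \cite[Proposition 3.26]{Art}. For $I$ it holds because wild inertia is pro-$p$ and tame inertia is procyclic. By Theorem \ref{thm:complexes}, $R\Gamma(\hat H,A^\dagger)$ has finite cohomology, in a bounded range of degrees independent of $A$.

If $A$ is discrete torsion, the same theorem shows that $R\Gamma(\hat H,A^\dagger)$ is bounded with profinite cohomology. If $A$ is profinite, then $A^\dagger=\varinjlim_n(A/nA)^\dagger$, so this complex is bounded with discrete torsion cohomology. In both cases each prime $\ell$ has finite kernel and cokernel on $A$. By Lemma \ref{lem:exact} and the finite case, it has finite kernel and cokernel on each $\HH^i(\hat H,A^\dagger)$. This proves the claim.

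When $H=W$, the action on $A$ extends to $G$, since $A$ is a union or a limit of finite $W$-modules. So $\Delta(A)=0$ by Theorem \ref{thm:main}(iii), and the lemma holds for $A$.

\emph{Step 2: the part prime to $p$.} Write $M=M_p\times M'$, where $M_p$ is the $p$-component. For $N\in\NN(M')$, the group $N$ is profinite and $M'/N$ is discrete torsion. Step 1 for $H=I$ gives $R\Gamma(\hat I,M'^\dagger)\in\DDD^b(\FLCA)$. Taking the fibre of $\sigma-1$ gives $Y(M')\in\DDD^b(\FLCA)$. Each $M'/N$ is a union of modules killed by integers prime to $p$. So $\Du(M',\Ut)=0$ by Lemma \ref{lem:cover}(iv).

\emph{Step 3: the $p$-part.} The torsion subgroup of $M_p$ is discrete. The quotient by it has a maximal divisible subgroup $V\cong\Q_p^a$, with profinite quotient. By Step 1 it remains to treat $V$.

Let $V^\pm$ be the subspace of those $x$ such that $\sigma^{\pm n}x\to0$ as $n\to\infty$. These subspaces are $W$-stable, because $I$ is compact and normal. Lemma \ref{lem:slope} applies to both. On $V'=V/(V^+\oplus V^-)$ the eigenvalues of $\sigma$ are $p$-adic units. So the image of $W=I\sigma^\Z$ in $\mathrm{GL}(V')$ is bounded, and there is a $W$-stable lattice $T'$. Step 1 applies to $T'$ and $V'/T'$.
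\end{proof}

\begin{thm}\label{thm:ranks}
Let $F$ be $p$-adic, and let $M$ be an LCA $W$-module of finite ranks. Then \eqref{eq:cup} is a perfect pairing of objects of $\DDD^b(\FLCA)$. The pairing
\begin{equation}\label{eq:uncorrected}
R\Gamma(W,M)\otimes^LR\Gamma(\hat W,\Du(M,\T(1)))\to\T[-2]
\end{equation}
is perfect if and only if $q$ is not an eigenvalue of $\sigma$ on $V(M)^I$.
\end{thm}
\begin{proof}
First let $V$ be a finite-dimensional representation over $\R$, or over the discrete field $\Q$. It is Lie, and $R\Gamma(W,V)=\fib(\sigma-1:V^I\to V^I)$. So $Y(V)\in\DDD^b(\FLCA)$ by Theorem \ref{thm:complexes}(ii). Choose $U\in\mathcal S$ acting trivially on $V$. By Lemma \ref{lem:cover}(ii),
\[
\Delta(V)=R\Gamma(W/U,\RHom(V,\Ut_K)).
\]
By Lemma \ref{lem:cover}(iv), this is $0$ in the real case. In the rational case it is
\begin{equation}\label{eq:rational}
\Delta(V)=\fib\bigl(f\mapsto qf\sigma^{-1}-f\ \text{ on }\Hom(V^I,\Q)\bigr)\otimes_\Q\Lambda.
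\end{equation}
This complex lies in degrees $0,1$. It vanishes exactly when $q$ is not an eigenvalue of $\sigma$ on $V^I$.

Now consider the filtration \eqref{eq:filtration} of $M$. Put $A=M_\T^\vee$, $V_0=M_\Z\otimes\Q$ and $V_1=\Hom(A,\Q)$. Let $\A$ be the ad\`ele ring of $\Q$. There are strictly exact sequences of $W$-modules of finite ranks
\begin{gather*}
0\to M_\Z\to V_0\to V_0/M_\Z\to0,\\
0\to(A\otimes\Q/\Z)^\vee\to(A\otimes\Q)^\vee\to M_\T\to0,\\
0\to V_1\to V_1\otimes\A\to(A\otimes\Q)^\vee\to0.
\end{gather*}
The modules $M_\R\times M_{\mathrm{tt}}$, $V_0/M_\Z$, $(A\otimes\Q/\Z)^\vee$ and $V_1\otimes\A$ are products of real representations and topological torsion modules. By Lemma \ref{lem:toptors} and the first paragraph, $Y(M)\in\DDD^b(\FLCA)$. This proves the first assertion. The same sequences give a fibre sequence
\[
\Delta(V_0)\to\Delta(M)\to\Delta(V_1)[-1].
\]
If $\Delta(M)=0$, then $\Delta(V_1)[-1]\simeq\Delta(V_0)[1]$. These complexes lie in degrees $1,2$ and $-1,0$ respectively, so both vanish. Thus $\Delta(M)=0$ if and only if $\Delta(V_0)=\Delta(V_1)=0$.

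Since \eqref{eq:cup} is perfect, \eqref{eq:defect} shows that \eqref{eq:uncorrected} is perfect if and only if $\Delta(M)=0$. We conclude by \eqref{eq:rational}, as $V(M)=V_0\oplus V_1$.
\end{proof}

If $M$ satisfies hypothesis (c) of the introduction, then $\sigma$ is an automorphism of a lattice in $V(M)$, so its eigenvalues are algebraic units. For these groups \eqref{eq:uncorrected} is therefore perfect for every continuous action of $W$.

\begin{thm}\label{thm:dimension}
Let $F$ be $p$-adic, and let $M$ be an LCA $G$-module. Then $R\Gamma(W,M)\in\DDD^b(\LCA)$ if and only if $M$ has finite dimension. In that case \eqref{eq:cup} and \eqref{eq:uncorrected} are perfect pairings of objects of $\DDD^b(\LCA)$.
\end{thm}
\begin{proof}
The two pairings agree by Theorem \ref{thm:main}(iii). If $A$ is a discrete module, then $Y(A)$ is bounded with compact cohomology, by Theorem \ref{thm:complexes}(ii). If $A$ is a profinite $G$-module, then $Y(A)$ is the colimit of the $Y(A/N)$ for $N\in\NN_G(A)$. These have finite cohomology, so $Y(A)$ is bounded with discrete cohomology. By \eqref{eq:filtration} and the second exact sequence in the previous proof, we may assume that $M^\vee$ is a discrete $\Q$-vector space. If its dimension is finite, Theorem \ref{thm:ranks} applies.

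Suppose that its dimension is infinite. Discrete rational representations of $G$ are direct sums of finite-dimensional ones. So $M$ is an infinite product of modules $M_j=(V_j\otimes\A)/V_j$, where $V_j\ne0$ is a finite-dimensional rational representation with finite image. We have $H^1(W,V_j)\cong V_j^W$ and $H^2(W,V_j)=0$. Hence $\HH^1(W,M_j)$ surjects onto the quotient of $\HH^1(W,V_j\otimes\Q_p)$ by the $\Q_p$-span of the image of $H^1(W,V_j)$.

The group $\HH^1(W,V_j\otimes\Q_p)$ is the usual continuous Galois cohomology group. To see this, pass to the limit from the finite quotients of a lattice, and then invert $p$ using \cite[Proposition 2.23]{Art}. By Tate's Euler characteristic formula \cite[II, \S5.7]{GC}, its dimension is at least $\dim V_j^W+[F:\Q_p]\dim V_j$. So $\HH^1(W,M_j)$ surjects onto $\Q_p$. By exactness of products, $\HH^1(W,M)$ surjects onto $\Q_p^\N$.

If $R\Gamma(W,M)$ were in $\DDD^b(\LCA)$, we would obtain a condensed epimorphism from a locally compact group onto $\Q_p^\N$. It would be a topological quotient map. This is impossible, since $\Q_p^\N$ is not locally compact.
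\end{proof}

\subsection{Examples}

\begin{ex}[The Tate dual]\label{ex:tate}
Let $F$ be $p$-adic and let $\mu\subset\overline F^\times$ be the roots of unity. For a finite module $A$ we have $\RHom(A,\T(1))=\Hom(A,\mu)$ \cite[Lemma 3.25]{Art}. Hence for a profinite $G$-module $M$, the dual $\Du(M,\T(1))$ is the discrete module $\Hom_{\mathrm{cont}}(M,\mu)$.

Let $V$ be a $\Q_\ell$-representation of $G$, where $\ell=p$ is allowed, and let $T$ be a stable lattice. Then
\[
\RHom(V/T,\T(1))=R\varprojlim_nT^*(1)/\ell^n=R\varepsilon_*T^*(1).
\]
Passing to the colimit over $T$ gives $\Du(V,\T(1))=R\varepsilon_*V^*(1)$. So Theorem \ref{thm:dimension} contains the duality between $H^i(G,V)$ and $H^{2-i}(G,V^*(1))$.
\end{ex}

\begin{ex}[The correction is necessary]\label{ex:q}
Let $M=\Q$ be discrete, with $I$ acting trivially and $\sigma$ acting by $q$. Then $R\Gamma(\hat W,M)=0$. Every homomorphism $M\to\overline k^\times\subset\OO_L^\times$ is $W$-equivariant. Hence $\HH^0(\hat W,\RHom(M,\T(1)))\ne0$, and \eqref{eq:artusa} is not perfect.
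\end{ex}

\begin{ex}[Failure of local compactness]
Theorem \ref{thm:dimension} does not extend to Weil modules. Let $M$ be the profinite module $(\prod_{W/I}\Z/p)^\N$. By Shapiro's lemma, $\HH^1(W,M)=\Hom(I,\Z/p)^\N$, which is an infinite product of infinite discrete groups.

The local compactness in Theorem \ref{thm:ranks} fails in characteristic $p$. There $F^\times\cong\Z\times k^\times\times\Z_p^\N$. So $\HH^1(W,\Z_p)=\Hom(F^\times,\Z_p)$ is the unit ball of an infinite-dimensional $p$-adic Banach space.
\end{ex}

\begin{ex}[Non-Hausdorff cohomology]\label{ex:nonhaus}
Let $\alpha\in\T$ have infinite order. Let $M=\T\times\Z$, with $I$ acting trivially and $\sigma(t,n)=(t+n\alpha,n)$. Then $\HH^1(W,M)$ contains the condensed cokernel of the map $\Z\to\T$, $n\mapsto n\alpha$. This map has dense image and is not surjective. So $\HH^1(W,M)$ is not Hausdorff, although $M$ satisfies (c).
\end{ex}

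\begin{ex}[Metrisability is necessary]\label{ex:nonmetr}
We construct an LCA $G$-module $M$ such that $\{0\}$ is closed in $\HH^1(W,M)(*)$, while some non-zero class pairs trivially with $\HH^1(\hat W,M^\dagger)$.

Let $D$ be a $\Q_p$-vector space of countably infinite dimension, and let $(f_j)_{j\in J}$ be a basis of its algebraic dual. The $f_j$ embed $D$ as a proper subspace of $\Q_p^J$ which surjects onto every finite subproduct. If $C\subset\Q_p^J$ is compact, every linear form on $D$ is bounded on $C\cap D$. So $C\cap D$ spans a finite-dimensional subspace of $D$. Such a subspace is closed in $\Q_p^J$, so $C\cap D$ is closed.

Let $\Sigma=\A/\Q$, and let $\iota:\Q_p^J\to\Sigma^J$ be the natural map. By class field theory there is a continuous homomorphism $\lambda:G\to\Z_p$ with $\lambda(I)=\Z_p$. Give $D$ the discrete topology and put
\[
M=\Sigma^J\times D,\qquad g(c,d)=(c+\iota(\lambda(g)d),\,d).
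\]
The group $\HH^1(W,M)$ is the condensed cokernel of $M\to Z^1$, where $Z^1$ is the group of continuous cocycles with the compact-open topology; see the proof of \cite[Corollary 2.26]{Art}. For $x\in\Q_p^J$, let $\xi_x$ be the cocycle $w\mapsto(\iota(\lambda(w)x),0)$. We have
\[
\Hom(\Z_p,\Sigma)=\Hom(\Q,\Q_p/\Z_p)=\Q_p
\]
as topological groups, so $x\mapsto\xi_x$ is a closed embedding $\Q_p^J\to Z^1$. The coboundaries are the $\xi_d$ with $d\in D$. They meet every compact subset of $Z^1$ in a closed set. Hence $\{0\}$ is closed in $\HH^1(W,M)(*)$.

Take $x\notin D$, so that $[\xi_x]\ne0$. Every $N\in\NN(M)$ lies in $\Sigma^J$, and so is $W$-stable. Since $M/N$ has no small subgroups, $N$ contains $\Sigma^{J\setminus J_0}$ for some finite set $J_0$. Choose $d\in D$ with the same $J_0$-coordinates as $x$. Then $\xi_x=\xi_d$ modulo $N$, so $[\xi_x]$ maps to $0$ in $\HH^1(W,M/N)$. It therefore pairs trivially with
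\[
\HH^1(\hat W,M^\dagger)=\varinjlim_N\HH^1(\hat W,\RHom(M/N,\omega)).
\]
\end{ex}

\end{document}
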